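# Sharp two-sided bounds for the finite time thermodynamic uncertainty relation in linear systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove sharp upper and lower bounds on the uncertainty function (the Fano factor of the dissipated work $W_d$) for every linear stochastic system, at every time $\tau$. The system may have any dimension, inertia, memory and an arbitrary driving protocol. In units of $k_BT$, the uncertainty function is at least $2\langle W_d\rangle/\langle W_d\rangle_R$, where $R$ denotes the reverse process. The uncertainty relation for $W_d$ therefore survives arbitrary driving, provided that the cost is the dissipation of the *reverse* process. The upper bound is set by the third cumulant. Both bounds follow from an exact representation of the generating function, which also identifies all homogeneous inequalities among the cumulants. For time-symmetric processes, steady or transient, we obtain a sharp uncertainty relation for every even central moment of every quadratic current. We also prove that a non-Gaussian $W_d$ then lies below its mean more often than above it. In every overdamped linear steady state, the uncertainty function and the whole scaled cumulant generating function are monotonic in $\tau$. Counterexamples show that linearity cannot be dropped.

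---

Small systems out of equilibrium pay for precision with dissipation. The thermodynamic uncertainty relation [1,2] makes this quantitative. In a steady state with entropy production rate $\sigma$, a current $J$ integrated over a time $\tau$ obeys

$$\frac{\mathrm{Var}\,J}{\langle J\rangle^2}\ge\frac{2}{\sigma\tau}.\tag{1}$$

We measure entropy in units of $k_B$ and work in units of $k_BT$. For the dissipated work, Eq. (1) becomes a bound on the *uncertainty function*,

$$\mathrm{Unc}(\tau)\equiv\frac{\mathrm{Var}\,W_d}{\langle W_d\rangle}\ge2.\tag{2}$$

These relations hold at finite times for stationary jump processes and overdamped diffusions [3]. Pigolotti *et al.* [4] expressed $\mathrm{Unc}-2$ through the fluctuations of an entropic time, and noted that Eq. (2) can fail in transients. Manikandan and Krishnamurthy [5] then solved two models with non-Gaussian work statistics. For the *stochastic sliding parabola* (SSP) in the steady state, they found that $\mathrm{Unc}(\tau)$ rises monotonically from $2$ to a constant. They observed Eq. (2) in a transient of the SSP as well, found ratios of even to preceding odd moments to be at least $2$, and suggested a hierarchy of bounds for currents. For a *breathing parabola* they obtained the large-$\tau$ values $8$ and $8/9$ for a protocol and its reverse, so that Eq. (2) is violated.

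It has since been shown that magnetic fields and inertia can also break Eq. (1) [6]. Two main replacements are available. Bounds derived from the fluctuation theorem [7,8] are very general, but become exponentially weak at large dissipation. Response bounds [9,10] keep the factor $2/\text{dissipation}$, but require derivatives of the mean current with respect to the driving speed or the friction. Upper bounds on fluctuations have also been found. For diffusions, those of [11] involve the supremum of the local dissipation or of the current's weight, and both are infinite for $W_d$ in a harmonic trap. Within linear systems, uncertainty relations have been derived for particular cases, such as heat exchange between harmonic oscillators [12] and a dragged particle [13], and generating functions have been studied through Riccati equations [14]. Finally, simulations and experiments on the SSP indicate that below-average dissipation is the more probable outcome at all times [15].

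In this paper we treat all linear systems at once. We obtain, to our knowledge for the first time, a two-sided version of Eq. (2) that holds for arbitrary protocols, involves no response function and stays sharp at large dissipation. We then prove the hierarchy suggested in [5] for quadratic currents, the asymmetry of $W_d$ observed in [15], and monotonicity in $\tau$ for overdamped steady states of any dimension. All proofs are given in the supplementary material.

We consider a continuous trajectory $x(t)\in\mathbb R^d$, $0\le t\le\tau$. Its time reverse is $\tilde x(t)=\varepsilon x(\tau-t)$, where $\varepsilon$ flips the velocities, if there are any. Let $P$ and $P_R$ be the path distributions of the forward and reverse processes, and let $\tilde P_R$ be the distribution of $\tilde x$ under $P_R$. The dissipated work is

$$W_d=\ln\frac{dP}{d\tilde P_R},\tag{3}$$

and that of the reverse process is defined by exchanging $P$ and $P_R$. For processes starting in equilibrium, Eq. (3) equals $W-\Delta F$. For an overdamped steady state it is the total entropy production [16]. With inertia, the steady-state expression contains in addition the boundary term $\ln[p_{st}(x(\tau))/p_{st}(\varepsilon x(\tau))]$.

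We call the system *linear* if $P$ and $\tilde P_R$ are Gaussian and mutually absolutely continuous, and we exclude the trivial case $W_d\equiv0$. Gaussian path distributions arise whenever the forces are affine and the noise and initial state are Gaussian. Time-dependent stiffnesses, several baths, memory and magnetic fields (reversed in $P_R$) are all allowed. The work itself is in general not Gaussian. We write $\kappa_n$ for its cumulants, $\Sigma=\kappa_1=\langle W_d\rangle$, and $\Sigma_R=\langle W_d\rangle_R$.

We begin with the moment generating function (MGF). For every linear system and every $\tau$, there is a finite positive measure $\rho$, with compact support in $(0,\infty)$, such that

$$\ln\langle e^{-sW_d}\rangle=-s(1-s)\int\frac{\rho(dy)}{1-s+sy}\tag{4}$$

on an open interval containing $[0,1]$. The moments $m_n=\int y^n\rho(dy)$ join the statistics of the two processes into a single sequence,

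$$m_{-2}=\tfrac12\mathrm{Var}_RW_d,\quad m_{-1}=\Sigma_R,\quad m_0=\Sigma,\quad m_1=\tfrac12\kappa_2,\quad m_2=\tfrac12\kappa_2+\tfrac16\kappa_3.\tag{5}$$

The Cauchy–Schwarz inequality gives $m_0/m_{-1}\le m_1/m_0\le m_2/m_1$. This is our main result:

$$\boxed{\;2\,\frac{\langle W_d\rangle}{\langle W_d\rangle_R}\;\le\;\mathrm{Unc}(\tau)\;\le\;2+\frac{2\kappa_3}{3\kappa_2}\;}\tag{6}$$

Either equality holds if and only if $W_d$ is Gaussian. The lower bound can be written as $\mathrm{Var}\,W_d/\langle W_d\rangle^2\ge2/\Sigma_R$, which is Eq. (1) with the reverse dissipation as the cost. Applied in both directions, it gives

$$\mathrm{Unc}(\tau)\,\mathrm{Unc}_R(\tau)\ge4.\tag{7}$$

A protocol can thus beat Eq. (2) by some factor only if its reverse exceeds $2$ by at least the same factor.

Eq. (6) is also sharp away from the value $2$. For every $U>0$, there are quenches of a single trap for which all three members are arbitrarily close to $U$. More generally, every probability measure with compact support in $(0,\infty)$ is a limit of the measures $\rho/\Sigma$ of linear systems. A continuous, homogeneous inequality among the $m_n$ therefore holds for all linear systems exactly when it holds for the moments of all such measures.

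Eq. (6) also brackets the free energy difference, using only the first two moments of the work. With $H=\langle W\rangle+\langle W\rangle_R=\Sigma+\Sigma_R$, we solve $2\Sigma^2\le\kappa_2(H-\Sigma)$ and its reverse counterpart to get

$$\langle W\rangle-\frac{2H}{1+\sqrt{1+8H/\mathrm{Var}\,W}}\le\Delta F\le-\langle W\rangle_R+\frac{2H}{1+\sqrt{1+8H/\mathrm{Var}_RW}}.\tag{8}$$

Next we turn to other observables. We call $J$ *quadratic* if it is a limit in probability of polynomials of degree at most two in the trajectory. Displacement, work, heat and enclosed area are examples. The counterpart of $J$ in the reverse process is $J_R[x]=-J[\tilde x]$. For arbitrary protocols we find

$$\frac{\mathrm{Var}\,J+\mathrm{Var}_RJ_R}{(\langle J\rangle+\langle J_R\rangle_R)^2}\ge\frac{2}{\Sigma+\Sigma_R}.\tag{9}$$

The general hysteretic relation [8] has the exponentially smaller right-hand side $1/(e^{(\Sigma+\Sigma_R)/2}-1)$.

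More can be said when the process is *time symmetric*, $P_R=P$. This covers steady states without magnetic fields and symmetric protocols, including both regimes of the SSP studied in [5]. Since $\Sigma_R=\Sigma$, Eq. (6) proves Eq. (2) in all these cases. Moreover, in distribution,

$$W_d=S+\sqrt{2S}\,Z,\tag{10}$$

where $S\ge0$ and $Z$ is an *independent* standard normal variable. The work distribution is thus an exact mixture of the Gaussians that saturate Eq. (2). The same structure gives, for every quadratic current ($J[\tilde x]=-J[x]$), the hierarchy

$$\frac{\big\langle(J-\langle J\rangle)^{2n}\big\rangle}{\langle J\rangle^{2n}}\ge(2n-1)!!\left(\frac2\Sigma\right)^n,\qquad n=1,2,\dots\tag{11}$$

Its first member is Eq. (1) with $\Sigma$ as the cost, now valid with inertia or memory and in transients. Some restriction on $J$ is necessary, since a nonlinear readout of a linear underdamped system can violate Eq. (1) [10].

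For the moments of $W_d$, let $g_n(w)=\langle(w+\sqrt{2w}Z)^n\rangle$. Then

$$\frac{\langle W_d^{n+1}\rangle}{\langle W_d^n\rangle}\ge\frac{g_{n+1}(\Sigma)}{g_n(\Sigma)}\quad(n\ge1),\qquad\frac{g_{n+1}(\Sigma)}{g_n(\Sigma)}\ge2+\Sigma\quad(n\text{ odd}).\tag{12}$$

This raises the bound $2$ of [5] to at least $2+\langle W_d\rangle$, and explains why those ratios were not seen to saturate. A Gaussian $W_d$ gives equality in Eq. (11) with $J=W_d$, and in the first part of Eq. (12), for every $n$. If $W_d$ is not Gaussian, then

$$\kappa_n>0\ \text{ for all }n,\qquad\mathrm{Prob}\big(W_d<\langle W_d\rangle\big)>\tfrac12.\tag{13}$$

Positivity of the cumulants was argued in [15] from the parabolic bound on the MGF, which by itself does not fix their signs beyond second order. Eq. (13) proves both properties for $W_d$ in time-symmetric linear systems.

We now look at the time dependence in an overdamped steady state,

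$$dx=Ax\,dt+\sqrt{2D}\,dB,$$

with $A$ stable and $D$ positive definite. We choose coordinates in which the stationary covariance is the identity. Then $A=-D+\Omega$ with $\Omega$ antisymmetric. We set $Q=\Omega^TD^{-1}\Omega$, so that $\sigma=\mathrm{tr}\,Q$. Let $\Gamma=-\mathrm{tr}A$ be the total relaxation rate, and let $k$ be the spectral radius of $\Omega D^{-1}$. With $\|\cdot\|$ the Frobenius norm, the identity of [4] evaluates to

$$\mathrm{Unc}(\tau)=2+\frac4\sigma\int_0^\tau\Big(1-\frac t\tau\Big)\big\|Q^{1/2}e^{At}Q^{1/2}\big\|^2dt.\tag{14}$$

The uncertainty function is therefore strictly increasing, even when the relaxation is oscillatory. Furthermore,

$$2+\frac{2\sigma\tau}{d+\Gamma\tau}\le\mathrm{Unc}(\tau)<\mathrm{Unc}(\infty)\le2+2k^2.\tag{15}$$

For $d=2$ we have $k^2=\sigma/\Gamma$, and the two bounds meet as $\tau\to\infty$.

The SSP is the two-dimensional system formed by a particle and a trap centre that follows an Ornstein–Uhlenbeck process with correlation time $\tau_0$. Let $\delta$ be the ratio of $\tau_0$ to the relaxation time of the particle, let $\theta$ be the ratio of the noise strength of the centre to that of the particle, and let $\alpha=\theta\delta^2/(1+\delta)$. Then $\sigma=\alpha/\tau_0$ [5] and $\Gamma=(1+\delta)/\tau_0$, so that

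$$2+\frac{2\alpha\tau}{2\tau_0+(1+\delta)\tau}\le\mathrm{Unc}(\tau)<2+\frac{2\alpha}{1+\delta}=\mathrm{Unc}(\infty).\tag{16}$$

This tightens both sides of the result $2\le\mathrm{Unc}\le2(1+\alpha)$ in the arXiv version of [5]. The value $2(1+\alpha)$, given there as the large-$\tau$ limit, is a valid bound but is not reached. The exact moments in Eqs. (11) and (12) of that paper give the limit in Eq. (16).

Monotonicity extends beyond the variance. For every real $s$, the function $\tau^{-1}\ln\langle e^{-sW_d}\rangle$ is nondecreasing in $\tau$. Its limit $\phi(s)\in(-\infty,\infty]$ therefore controls the tails at every finite time, with no prefactor:

$$\mathrm{Prob}(W_d\ge w\tau)\le\exp\Big\{\tau\inf_{s\le0}\,[sw+\phi(s)]\Big\}.\tag{17}$$

The lower tail obeys the same bound with $s\ge0$.

Finally, we return to the breathing parabola. For *every* protocol in which the stiffness is nondecreasing and not constant, with or without inertia or motion of the trap centre, we find

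$$\Sigma_R<\Sigma,\qquad\mathrm{Unc}_R(\tau)<2<\mathrm{Unc}(\tau).\tag{18}$$

The violations of Eq. (2) seen in [4,5] thus occur whenever a harmonic trap is softened monotonically from equilibrium, and Eq. (6) limits their size. For the protocol of [5] at $\tau=1$, the lower bounds are $2.89$ and $1.39$, against the exact values $2.94$ and $1.41$. As $\tau\to\infty$ they are $6$ and $2/3$, against $8$ and $8/9$.

In summary, the forward and reverse work statistics of any linear system are encoded in the moments of one positive measure. This yields a sharp two-sided uncertainty relation at all times and for all protocols. Time symmetry adds a hierarchy of relations for higher moments, and overdamped steady states add monotonicity in time. Both the lower bound in Eq. (6) and monotonicity can fail by arbitrarily large factors in nonlinear systems. A measured violation of Eq. (6) therefore shows that no linear model, however many hidden variables it has, can account for the work statistics.

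---

# SUPPLEMENTARY MATERIAL

Section I derives the MGF and the results for arbitrary protocols. Section II treats time-symmetric processes, Section III overdamped steady states, and Section IV the breathing parabola. Section V gives the nonlinear counterexamples.

## I. Exact calculation of the MGF of $W_d$ for linear systems

We use two standard facts.

**(a)** *Feldman–Hájek theorem* [17]. Let $P$ and $\tilde P_R$ be equivalent Gaussian measures. There are variables $\xi_j$ which, together with the constants, span the $L^2(P)$ closure of the affine functionals of the path, and which have the following properties. Under $P$ they are independent standard normals. Under $\tilde P_R$ they are independent normals with means $b_j$ and variances $1/r_j$, where $r_j>0$, $\sum b_j^2<\infty$ and $\sum(r_j-1)^2<\infty$. The density is the product of the one-dimensional densities, so that almost surely

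$$W_d=\sum_jw_j,\qquad w_j=\tfrac12r_j(\xi_j-b_j)^2-\tfrac12\xi_j^2-\tfrac12\ln r_j.\tag{S1}$$

**(b)** For polynomials of bounded degree in jointly Gaussian variables, convergence in probability implies convergence in every $L^p$, $p<\infty$ [18].

A Gaussian integration gives, for $1-s+sr_j>0$,

$$\ln\langle e^{-sw_j}\rangle=\frac s2\ln r_j-\frac12\ln(1-s+sr_j)-\frac{s(1-s)\,r_jb_j^2}{2(1-s+sr_j)}.$$

The first two terms vanish at $r_j=1$. Differentiating them with respect to $r_j$ shows that their sum is

$$-s(1-s)\int_1^{r_j}\frac{y-1}{2y}\,\frac{dy}{1-s+sy}.$$

Each $w_j$ therefore satisfies Eq. (4) with the positive measure

$$\rho_j(dy)=\frac{|y-1|}{2y}\,\mathbf 1_{I_j}(y)\,dy+\frac{r_jb_j^2}{2}\,\delta_{r_j}(dy),\tag{S2}$$

where $I_j$ is the interval between $1$ and $r_j$. Representations of this resolvent type are familiar from the theory of generalized gamma convolutions [19].

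Put $\rho=\sum_j\rho_j$. By (a), its mass $\frac12\sum_j(r_j-1-\ln r_j+r_jb_j^2)$ is finite, and all the $I_j$ lie in one compact interval $I\subset(0,\infty)$. The values of $s$ with $1-s+sy>0$ throughout $I$ form an open interval containing $[0,1]$. For such an $s$, the MGFs of the partial sums of (S1) are uniformly bounded at $(1+\epsilon)s$ for small $\epsilon>0$. The exponentials of the partial sums are thus uniformly integrable, and Eq. (4) follows.

Expanding Eq. (4) at $s=0$ gives

$$\kappa_1=m_0,\qquad\kappa_n=n!\int y(y-1)^{n-2}\rho(dy)\quad(n\ge2).\tag{S3}$$

By Eq. (3), the reverse dissipated work is distributed as $-W_d$ under $\tilde P_R$. Hence

$$\ln\langle e^{-sW_d}\rangle_R=\ln\langle e^{-(1-s)W_d}\rangle=-s(1-s)\int\frac{y^{-1}\rho(dy)}{1-s+s/y}.$$

The measure of the reverse process is therefore given by

$$\int f(y)\,\rho_R(dy)=\int f(1/y)\,y^{-1}\rho(dy).\tag{S4}$$

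It is unique, because the cumulants fix its moments and its support is compact. Eqs. (S3) and (S4) give Eq. (5), and hence Eqs. (6)–(8).

### A. Equality and sharpness

Equality on either side of Eq. (6) requires $\rho$ to be a single atom. Any $r_j\ne1$ contributes a density in (S2), so all $r_j=1$ and $W_d$ is Gaussian. Conversely, a Gaussian $W_d$ has $\kappa_4=0$. By (S3), $\rho$ is then concentrated at $y=1$.

Now take finitely many particles in independent traps of unit stiffness, in equilibrium. Change the stiffnesses suddenly to $r_j$ and shift the centres by $b_j$. The dissipated work is exactly (S1). Given probabilities $p_j$, choose $r_jb_j^2/2=Lp_j$ and let $L\to\infty$. The densities in (S2) do not depend on $L$, so

$$\rho/\Sigma\to\sum_jp_j\delta_{r_j},$$

with convergence of all moments. Such measures approximate any probability measure on a compact subset of $(0,\infty)$. For a single trap with $r_1=U/2$, all three members of Eq. (6) tend to $U$.

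### B. Quadratic observables

By (b), applied under both measures, it suffices to prove Eq. (9) for $J=\xi^TK\xi+a\cdot\xi+\text{const}$, with $K$ symmetric and finitely many variables. Put $a'=a+2Kb$. Since $-J_R$ is distributed as $J$ under $\tilde P_R$,

$$\langle J\rangle+\langle J_R\rangle_R=\sum_j\Big[K_{jj}\Big(1-\frac1{r_j}\Big)-\frac{a_j+a_j'}2\,b_j\Big].$$

Dropping the off-diagonal entries of $K$ from the variances gives

$$\mathrm{Var}\,J\ge\sum_j\big(2K_{jj}^2+a_j^2\big),\qquad\mathrm{Var}_RJ_R\ge\sum_j\Big(\frac{2K_{jj}^2}{r_j^2}+\frac{a_j'^2}{r_j}\Big).$$

By the Cauchy–Schwarz inequality,

$$(\langle J\rangle+\langle J_R\rangle_R)^2\le\sum_j\Big[\frac{K_{jj}^2}{r_j}+\frac{a_j^2}4+\frac{a_j'^2}{4r_j}\Big]\;\sum_j\Big[\frac{(r_j-1)^2}{r_j}+b_j^2+r_jb_j^2\Big].$$

Since $2/r_j\le1+r_j^{-2}$, the first sum is at most $\frac14(\mathrm{Var}\,J+\mathrm{Var}_RJ_R)$. By (S2), the second equals $2(m_0+m_{-1})=2(\Sigma+\Sigma_R)$. This proves Eq. (9).

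## II. Time-symmetric processes

### A. Hierarchy for currents

Split the path into its even and odd parts, $x_\pm=(x\pm\tilde x)/2$. Given $x_+$, the path $x_-$ is Gaussian. A polynomial of degree at most two that is odd under time reversal is *linear* in $x_-$ at fixed $x_+$.

A quadratic current $J$ is a limit in probability of such odd polynomials. Indeed, any approximating sequence can be antisymmetrized, because $P$ and $\tilde P$ are equivalent. The same holds for $W_d$, which is quadratic by (S1) and odd by Eq. (3). Passing to an almost surely convergent subsequence shows that $(J,W_d)$ is jointly Gaussian given $x_+$.

Since $x_+$ is invariant under reversal, Eq. (3) implies

$$\big\langle f[x]\,e^{-W_d}\,\big|\,x_+\big\rangle=\big\langle f[\tilde x]\,\big|\,x_+\big\rangle.$$

Set $S=\langle W_d|x_+\rangle$. Evaluating the Gaussian averages for $f=1$ and $f=J$ gives

$$\mathrm{Var}(W_d|x_+)=2S,\qquad\mathrm{Cov}(J,W_d|x_+)=2\langle J|x_+\rangle.\tag{S5}$$

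The first identity is Eq. (10). With $v=\mathrm{Var}(J|x_+)$, the two together give $|\langle J|x_+\rangle|\le\sqrt{Sv/2}$. Averaging and using Cauchy–Schwarz again, we get $\langle J\rangle^2\le\Sigma\langle v\rangle/2$.

An even moment of a Gaussian is smallest when taken about its mean. Therefore

$$\big\langle(J-\langle J\rangle)^{2n}\big\rangle\ge(2n-1)!!\,\langle v^n\rangle\ge(2n-1)!!\,\langle v\rangle^n,$$

which proves Eq. (11).

### B. Ratios of moments

By Eq. (10), $\langle W_d^n\rangle=\langle g_n(S)\rangle$. Expanding the generating function $e^{wz(1+z)}$ in $z$ gives

$$g_n(w)=\sum_{l=\lceil n/2\rceil}^n\frac{n!}{l!}\binom{l}{n-l}w^l.$$

In this range of $l$, the coefficients of $w^l$ in $g_{n+1}$ and $g_n$ have the ratio $(n+1)(2l-n)/(n+1-l)$, which increases with $l$. The only further term in $g_{n+1}$ is $w^{n+1}$.

Let $c=g_{n+1}(\Sigma)/g_n(\Sigma)$ and write $g_{n+1}-cg_n=\sum_lc_lw^l$. There is then an $l_*$ such that $c_l\le0$ for $l<l_*$ and $c_l\ge0$ for $l\ge l_*$. The numbers $\nu_l=\langle S^l\rangle/\Sigma^l$ are nondecreasing, because $\langle S^{l+1}\rangle\ge\langle S^l\rangle\langle S\rangle$. Hence

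$$\langle W_d^{n+1}\rangle-c\langle W_d^n\rangle=\sum_lc_l\Sigma^l\nu_l\ge\nu_{l_*}\sum_lc_l\Sigma^l=0.$$

For the second part of Eq. (12), Gaussian integration by parts gives $g_{n+1}=wg_n+2nw\,g_{n-1}$. The binomial expansion of $g_n$ consists of the terms $\binom niw^{n-i}\langle(\sqrt{2w}Z)^i\rangle$ with $i$ even. That of $nw\,g_{n-1}$ consists of the same terms multiplied by $n-i$. For odd $n$ this factor is at least $1$, so $g_{n+1}\ge(w+2)g_n$.

### C. Cumulants and the median

Assume that $W_d$ is not Gaussian. Since $\rho_R=\rho$, Eq. (S4) maps the region $y<1$ onto the region $y>1$, which must then have positive mass. For $n\ge3$, Eq. (S3) becomes

$$\kappa_n=n!\int_{y>1}(y-1)^{n-2}\big[y+(-1)^ny^{-n}\big]\rho(dy)>0.$$

Next, continue Eq. (4) analytically to $s=-iu$, with $u>0$. We obtain $\langle e^{iu(W_d-\Sigma)}\rangle=\chi(u)e^{-i\vartheta(u)}$, where

$$\ln\chi(u)=-\int\frac{u^2y\,\rho(dy)}{1+u^2(y-1)^2},\qquad\vartheta(u)=\int\frac{u^3y(y-1)\,\rho(dy)}{1+u^2(y-1)^2}.$$

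The modulus $\chi$ is strictly decreasing. With $h(z)=z^3/(1+z^2)$, the same folding gives

$$\vartheta(u)=\int_{y>1}\Big[y\,h\big((y-1)u\big)-h\big((y-1)u/y\big)\Big]\frac{\rho(dy)}{(y-1)^2}.$$

Let $h_2=(z\,d/dz)^2h$. In terms of $q=z^2$,

$$z\,h_2(z)=\frac{q^2(9+2q+q^2)}{(1+q)^3},\qquad\frac{d}{dq}\big[z\,h_2(z)\big]=\frac{q\,(18-3q+4q^2+q^3)}{(1+q)^4}>0.$$

Thus $y\,h_2(z)>h_2(z/y)$ for $y>1$ and $z>0$, and so $(u\,d/du)^2\vartheta>0$. It follows that $u\vartheta'(u)$ increases from $0$, and that $\vartheta$ increases from $0$ to $\infty$.

The Gil-Pelaez inversion formula [20] now reads

$$\mathrm{Prob}(W_d<\Sigma)-\mathrm{Prob}(W_d>\Sigma)=\frac2\pi\int_0^\infty\frac{\chi\sin\vartheta}{u}\,du=\frac2\pi\int_0^\infty\frac{\chi}{u\vartheta'}\,\sin\vartheta\,d\vartheta.$$

The factor $\chi/(u\vartheta')$ is positive and strictly decreasing, so every full period of the sine contributes a positive amount. By (S1), $W_d$ has no atoms. This completes the proof of Eq. (13).

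## III. Overdamped steady states

Following Dechant and Sasa [21], let $P_q$ be the stationary process with drift matrix $-D+q\Omega$. All these processes have unit covariance. We have $P_1=P$, and comparing two-time covariances shows that $P_{-1}=\tilde P$. Define the entropic time of [4] and a martingale by

$$\mathcal T=\int_0^\tau x^TQx\,dt,\qquad M=\int_0^\tau(2\Omega x)\cdot(2D)^{-1/2}dB.$$

Girsanov's theorem gives $\ln(dP_{1-2s}/dP)=-sM-s^2\mathcal T$. Taking $s=1$ yields $W_d=M+\mathcal T$, and therefore

$$\langle e^{-sW_d}\rangle=\big\langle e^{-s(1-s)\mathcal T}\big\rangle_{P_{1-2s}}.\tag{S6}$$

### A. The uncertainty function

For a constant matrix $C$, consider the martingale

$$N_t=N_0+\int_0^t(Cx)\cdot(2D)^{-1/2}dB,$$

where $N_0$ is a polynomial in $x(0)$ with zero mean. By Itô's formula, $Y(t)=\langle N_t\,x(t)x(t)^T\rangle$ satisfies

$$\dot Y=AY+YA^T+C+C^T,\qquad\mathrm{Cov}(N_\tau,\mathcal T)=\int_0^\tau\mathrm{tr}\,[QY(t)]\,dt.\tag{S7}$$

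First take $C=2\Omega$ and $N_0=0$. Then $Y=0$, so $M$ and $\mathcal T$ are uncorrelated. This recovers the identity of [4],

$$\mathrm{Unc}(\tau)=2+\frac{\mathrm{Var}\,\mathcal T}{\sigma\tau}.\tag{S8}$$

By Wick's theorem, the autocovariance of $x^TQx$ at lag $t$ is $2\,\mathrm{tr}(Qe^{A^Tt}Qe^{At})$, which gives Eq. (14). The squared norm there is nonnegative, and positive near $t=0$, while the weight $1-t/\tau$ increases with $\tau$. This proves strict monotonicity.

Next take $C=2D$ and $N_0=|x(0)|^2-d$. Then $Y(0)=2I$, and (S7) gives $Y\equiv2I$ because $A+A^T=-2D$. Hence $\mathrm{Cov}(N_\tau,\mathcal T)=2\sigma\tau$, while $\mathrm{Var}\,N_\tau=2d+2\Gamma\tau$. By Cauchy–Schwarz,

$$\mathrm{Var}\,\mathcal T\ge\frac{2\sigma^2\tau^2}{d+\Gamma\tau},$$

which is the lower bound in Eq. (15).

The antisymmetric matrix $D^{-1/2}\Omega D^{-1/2}$ is similar to $\Omega D^{-1}$, so its operator norm is $k$. Thus $Q\le k^2D$. Since $\frac{d}{dt}(e^{A^Tt}e^{At})=-2e^{A^Tt}De^{At}$,

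$$\int_0^\infty e^{A^Tt}Qe^{At}dt\le\frac{k^2}{2}I.$$

Inserting this in Eq. (14) gives the upper bound in Eq. (15). For $d=2$, the square of an antisymmetric matrix is a multiple of the identity. Then $Q=k^2D$, $\sigma=k^2\Gamma$, and $\mathrm{Unc}(\infty)=2+2\sigma/\Gamma$.

### B. Monotonicity of the generating function

Fix $s$, put $c=s(1-s)$, and work under $P_{1-2s}$. Let $z_i$ be the average of $Q^{1/2}x(t)$ over the $i$th time cell of length $\Delta$. The $z_i$ form a stationary Gaussian sequence. If $G_n$ is the covariance matrix of $(z_1,\dots,z_n)$, then

$$f_n\equiv\ln\Big\langle e^{-c\Delta\sum_{i\le n}|z_i|^2}\Big\rangle=-\tfrac12\ln\det L_n,\qquad L_n=I+2c\Delta\,G_n,$$

as long as $L_n$ is positive definite. From the first $n$ at which this fails, $f_n=+\infty$.

A positive definite block Toeplitz matrix $L_{n+1}$ is itself the covariance of a stationary Gaussian sequence of length $n+1$. The ratio $\det L_{n+1}/\det L_n$ is the determinant of the conditional covariance of one term given the $n$ preceding terms. This cannot increase with $n$. So $f_n$ is convex with $f_0=0$, and $f_n/n$ is nondecreasing.

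For dyadic $\tau=n\Delta$, the sum $\Delta\sum_i|z_i|^2$ increases to $\mathcal T$ as $\Delta$ is repeatedly halved. We may pass to the limit by monotone convergence if $c<0$, and by dominated convergence if $c\ge0$. Any other $\tau$ is approached from below in the same way. By (S6), $\tau^{-1}\ln\langle e^{-sW_d}\rangle$ is nondecreasing. Eq. (17) then follows from Markov's inequality.

## IV. Breathing parabola

Take $V(x,t)=\frac12\lambda(t)[x-c(t)]^2$ with equilibrium initial conditions. Then $W_d=W-\Delta F$ equals $\frac12\int_0^\tau\dot\lambda\,x^2dt$ plus an affine functional of the path. Computing $\langle W_d(\xi_j^2-1)\rangle$ from this expression and from (S1) gives

$$r_j-1=\int_0^\tau\dot\lambda(t)\,\langle x(t)\xi_j\rangle^2\,dt.$$

If $\dot\lambda\ge0$ and $\lambda$ is not constant, then all $r_j\ge1$ and $\sum_j(r_j-1)=\int\dot\lambda\,\mathrm{Var}\,x(t)\,dt>0$. So $\rho$ is supported in $[1,\infty)$ and is not concentrated at $1$. Therefore $m_{-2}<m_{-1}<m_0<m_1$, which is Eq. (18).

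The overdamped protocols of [5] have $c=0$ and $\lambda=1/u$, with $u=1+\tau-t$ in the forward process and $u=1+t$ in the reverse one. The equation $d\langle x^2\rangle/dt=2-2\lambda\langle x^2\rangle$ gives

$$\langle x^2\rangle=2u-\frac{u^2}{1+\tau},\qquad\langle x^2\rangle_R=\frac{2u}3+\frac1{3u^2}.$$

With $\Delta F=\frac12\ln(1+\tau)$, we get

$$\Sigma=\frac12\Big[\ln(1+\tau)-\frac{\tau}{1+\tau}\Big],\qquad\Sigma_R=\frac16\ln(1+\tau)-\frac1{18}\Big[1-\frac1{(1+\tau)^3}\Big].$$

In particular, $\Sigma/\Sigma_R\to3$ as $\tau\to\infty$. The lower bounds quoted in the main text are $2\Sigma/\Sigma_R$ and $2\Sigma_R/\Sigma$. The exact values come from the closed forms in [5].

## V. Nonlinear counterexamples

Consider a two-level spin in equilibrium whose field is suddenly reversed. Then $W_d=\pm w$ with probabilities $1/(1+e^{\mp w})$, in both directions. Hence $\Sigma=\Sigma_R$, but $\mathrm{Unc}=2w/\sinh w\to0$ as $w\to\infty$. The lower bound in Eq. (6) thus fails by an arbitrary factor. This two-point distribution is the known extremal case of the fluctuation theorem bounds [7].

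For monotonicity, consider the overdamped diffusion on a torus

$$dx_1=v\,dt+\sqrt2\,dB_1,\qquad dx_2=v\cos x_1\,dt+\sqrt2\,dB_2.$$

Its steady state is uniform. The local entropy production rate $v^2(1+\cos^2x_1)$ has mean $3v^2/2$ and autocovariance $\frac18v^4e^{-4t}\cos2vt$. Eq. (S8) holds for any overdamped steady state, with $\mathcal T$ the time integral of this rate [4]. It gives

$$\mathrm{Unc}(\tau)=2+\frac{v^2}6\int_0^\tau\Big(1-\frac t\tau\Big)e^{-4t}\cos(2vt)\,dt.$$

Thus $\mathrm{Unc}(\infty)=2+v^2/[6(4+v^2)]<13/6$, whereas $\mathrm{Unc}(\pi/2v)\sim v/(6\pi)$ as $v\to\infty$. In a nonlinear steady state, the uncertainty function can exceed its large-$\tau$ value by an arbitrary factor.
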